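\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\def\pg{\mbox{\rm PG}}
\def\q{\mbox{\rm Q}}
\def\w{\mbox{\rm W}}
\def\F{\mathbb{F}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\newcommand{\erz}[1]{\langle #1 \rangle}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}

\begin{document}
\title{Covers and partial spreads of the parabolic quadric $\q(4,q)$, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest covers of the generalized quadrangle $\q(4,q)$ for all
sufficiently large odd $q$. They have $q^2+q-1$ lines, and all of them arise from
one construction. We also prove that a partial spread of $\q(4,q)$, $q$ odd, has
at most $q^2-cq^{3/2}$ lines, and at most $(1-c)q^2$ lines when $q$ is prime,
where $c>0$ is an absolute constant.
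\end{abstract}

{\bf keywords:} covers, partial spreads, blocking sets, partial ovoids, lemma of
tangents.

\section{Introduction and definitions}

Consider the polarity $\perp$ of $\pg(3,q)$ defined by a non-degenerate
alternating form $\omega$. A line $\ell$ is \emph{isotropic} if $\ell=\ell^\perp$,
and \emph{hyperbolic} otherwise. The points and the isotropic lines form the
generalized quadrangle $\w(3,q)$. For any point $P$, the $q^2+q$ points of
$P^\perp\setminus\{P\}$ meet all isotropic lines. An isotropic line meets a
hyperbolic line $\lambda$ exactly when it meets $\lambda^\perp$, and by exchanging
lines with their polar lines one can save a point.

\begin{Pro}\label{pro:example}
Let $P$ and $Q$ be two points of an isotropic line $m$. For each of the $q$ lines
$\lambda\neq m$ with $Q\in\lambda\subset P^\perp$, choose one of the sets
$\lambda\setminus\{Q\}$ and $\lambda^\perp\setminus\{P\}$, such that both kinds
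occur. Together with $m\setminus\{P,Q\}$, the chosen sets form a set of $q^2+q-1$
points meeting every isotropic line.
\end{Pro}

Indeed, an isotropic line skew to $m$ meets some $\lambda$, and hence also
$\lambda^\perp$. An isotropic line other than $m$ meets every $\lambda$ if it
contains $P$, and every $\lambda^\perp$ if it contains $Q$. All remaining
isotropic lines meet $m\setminus\{P,Q\}$. The size $q^2+q-1$ is not new; the
example in which a single line is exchanged is usually attributed to Govaerts.

A \emph{blocking set} of $\w(3,q)$ is a point set meeting every isotropic line at
least once, and a \emph{partial ovoid} is a point set meeting every isotropic line
at most once. The dual of $\w(3,q)$ is the parabolic quadric $\q(4,q)$. Blocking
sets correspond to \emph{covers}, that is, sets of lines containing all points of
$\q(4,q)$. Partial ovoids correspond to \emph{partial spreads}, that is, sets of
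pairwise disjoint lines. For $q$ even, $\q(4,q)$ has spreads, so the smallest
covers and the largest partial spreads have $q^2+1$ lines. For $q$ odd there are
no spreads \cite{PT}, and both extremal problems have remained open.

Eisfeld, Storme, Sz\H{o}nyi and Sziklai \cite{ESSS} proved that for $q$ odd a
cover has more than $q^2+1+\frac{q-1}{3}$ lines. Klein and Metsch \cite{KM} raised
this to about $q^2+0.414q$. The problem also governs higher rank. De Beule,
Hallez, Metsch and Storme \cite{DHMS} showed that a small set of generators of
$\q^-(2n+1,q)$ meeting all generators contains a pencil or a cone over a cover of
$\q(4,q)$. Similarly, cones over blocking sets of $\w(3,q)$ give small point sets
meeting all generators of $\w(2n+1,q)$, see \cite{Metsch}. For partial spreads, the
best upper bound known to us is still Tallini's $q^2-q+1$ \cite{Tallini}; see
\cite{CDPS} for constructions and further references.

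The following two theorems will be proved in Sections~\ref{sec:blocking}
and~\ref{sec:partial}, respectively.

\begin{Th}\label{th:cover}
There is a constant $q_0$ such that for all odd $q\ge q_0$, every cover of
$\q(4,q)$ has at least $q^2+q-1$ lines. The covers of this size are exactly the
duals of the sets in Proposition~\ref{pro:example}.
\end{Th}

\begin{Th}\label{th:partial}
There is a constant $c>0$ such that for all odd $q$, every partial spread of
$\q(4,q)$ has at most $q^2-cq^{3/2}$ lines. If $q$ is an odd prime, it has at most
$(1-c)q^2$ lines.
\end{Th}

We work in $\w(3,q)$. The plane sections of the point sets in question resemble
arcs, but they have long secants. Section~\ref{sec:planes} extends Segre's
algebraic envelope \cite{Segre} to such sets. Rational tangent functions for sets
with long secants were used before by Ball and Csajb\'ok \cite{BC}. Estimating the
rational points of the envelope is Segre's idea, and for prime fields Voloch's
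\cite{Voloch}.

Throughout, $q$ is odd, conics are non-degenerate, and points are identified with
fixed representing vectors. For a function $w$ on points and a set $X$, we write
$w(X)=\sum_{x\in X}w(x)$ and call this the \emph{weight} of $X$.

\section{Projective planes}\label{sec:planes}

Let $w$ be an integer valued function on the points of a plane $\pi=\pg(2,q)$, and
put $t=q+2-w(\pi)$. For a point $x$ of weight one, define
\[
T_x=\prod_{\ell\ni x}L_\ell^{\,2-w(\ell)},
\]
where $L_\ell$ is a linear form defining the line $\ell$. This rational function
is homogeneous of degree $t$. The line joining two points of weight one is
\emph{plain} if all its other points have weight zero. We start with a weighted
form of Segre's lemma of tangents.

\begin{Le}\label{le:tangents}
Let $x,y,z$ be points of weight one forming a triangle, with $xz$ and $yz$ plain.
Let $T_x^\circ$ and $T_y^\circ$ be $T_x$ and $T_y$ without the factor of the line
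$xy$. Then
\[
\frac{T_x^\circ(y)\,T_y^\circ(z)\,T_z(x)}{T_x^\circ(z)\,T_y^\circ(x)\,T_z(y)}
=(-1)^{t+1}\prod_{a\in\F_q^*}a^{-w(x+ay)}.
\]
\end{Le}
\begin{proof}
Use $x,y,z$ as a basis. Apart from the sides, the lines on $x$, $y$, $z$ are
$\ell_{1,a}$, $\ell_{2,a}$, $\ell_{3,a}$, given by the forms $X_3-aX_2$,
$X_1-aX_3$, $X_2-aX_1$, with $a\ne0$. A point on no side lies on one line of each
family, and the three values of $a$ have product $1$. Multiplying these relations,
with the weights as exponents, gives
\[
\prod_{i,a}a^{w(\ell_{i,a})-1}=\prod_a a^{w(x+ay)}.
\]
The quotient in the lemma equals $\prod_{i,a}(-a)^{2-w(\ell_{i,a})}$. The sum
$\sum_a(2-w(\ell_{i,a}))$ is the same for $i=1$ and $i=2$, and equals $t$ for
$i=3$. As $\prod_a a=-1$, the formula follows.
\end{proof}

For the rest of this section, $w$ is the characteristic function of a set $K$. Put
$k(\ell)=|\ell\cap K|$, and call $\ell$ \emph{long} if $k(\ell)\ge3$. For $x\in K$
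put
\[
\delta(x)=\sum_{\ell\ni x}|k(\ell)-2|,
\]
so that $|t|\le\delta(x)$. Two points of $K$ are \emph{partners} if their line is
plain. At most $2\delta(x)$ points of $K\setminus\{x\}$ are not partners of $x$.

We regard the lines of $\pi$ as the rational points of the dual plane, and write
$x^*$ for the line of the dual plane corresponding to $x$. Intersection
multiplicities $I_\xi$ are taken over the algebraic closure. For a line $L$ and
curves or branches $H_1,H_2$ we have
\begin{equation}\label{eq:min}
I_\xi(H_1,H_2)\ge\min\{I_\xi(H_1,L),I_\xi(H_2,L)\},
\end{equation}
as one sees by reducing local equations modulo $L$.

\begin{Le}\label{le:envelope}
Let $\Delta$ be a positive integer. Suppose that
$K'=\{x\in K:\delta(x)\le\Delta\}$ has $n\ge50\Delta$ points, and put
$K''=\{x\in K:\delta(x)\le n/20\}$. Then there are coprime forms $F,G$ over $\F_q$
on the dual plane, with $\deg F\le18\Delta$ and $\deg G\le16\Delta$, having the
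following properties.
\begin{compactenum}[\rm (a)]
\item For $x\in K''$, neither form vanishes identically on $x^*$, and the divisor
of $F/G$ on $x^*$ is $2\sum_{\ell\ni x}(2-k(\ell))\,\ell$.
\item The product $C$ of the absolutely irreducible factors of odd multiplicity in
$FG$ is not constant. For $x\in K''$, all numbers $I_\xi(C,x^*)$ are even.
\end{compactenum}
\end{Le}
\begin{proof}
For partners $x,z\in K''$ put $\rho(x,z)=(-1)^{t+1}T_z(x)/T_x(z)$. Then
$\rho(x,z)\rho(z,x)=1$, and by Lemma~\ref{le:tangents} the product of $\rho$ around
a triangle of partners is $1$. Any four points of $K''$ have a common partner in
$K'$, so the same holds for closed walks of length four. Fix $x_0\in K''$. Then
$c_x=\rho(x,a)\rho(a,x_0)$ does not depend on the common partner $a\in K''$ of $x$
and $x_0$. For partners $x,z$, a common choice of $a$ shows that
$c_x/c_z=\rho(x,z)$.

Define a function $f_x$ on $x^*$ by $f_x(x\times Z)=c_xT_x(Z)$. It is homogeneous
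of degree $t$, with divisor $\sum_{\ell\ni x}(2-k(\ell))\,\ell$. Since
$z\times x=-x\times z$, we have
\begin{equation}\label{eq:sign}
f_x(x\times z)=-f_z(x\times z)\notin\{0,\infty\}\qquad\mbox{for partners }x,z\in K''.
\end{equation}
Write $f_x=a_x/b_x$ in lowest terms, so $\deg a_x+\deg b_x=\delta(x)$. We look for
forms $G$ of degree $16\Delta$ and $F$ of degree $16\Delta+2t$ such that
\begin{equation}\label{eq:interpolation}
Fb_x^2-Ga_x^2=0\quad\mbox{on }x^*.
\end{equation}
The left side is a binary form of degree at most $16\Delta+2\delta(x)$. If
\eqref{eq:interpolation} holds for a partner $z$ of $x$, then by \eqref{eq:sign}
this binary form vanishes at $x\times z$. Distinct partners give distinct points.

Impose \eqref{eq:interpolation} for the points of $K'$ one after the other. The
$i$th point has at least $i-1-2\Delta$ earlier partners, so it adds at most
$\max\{0,20\Delta+2-i\}$ linear conditions. Since
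\[
\binom{20\Delta+2}{2}<\binom{16\Delta+2}{2}+\binom{14\Delta+2}{2},
\]
there is a non-zero solution. Both $F$ and $G$ are non-zero, as otherwise the other
one would vanish on $n$ lines. Divide by their greatest common divisor. Then
\eqref{eq:interpolation} still holds for at least $n-16\Delta$ points of $K'$.
Every $x\in K''$ has at least $n-16\Delta-1-n/10>16\Delta+n/10$ partners among
these. Hence \eqref{eq:interpolation} holds for all $x\in K''$. As $F$ and $G$ are
coprime, (a) follows, and so does the second statement of (b).

Assume that $C$ is constant. Then $F/G=(F_1/G_1)^2$ with coprime forms $F_1,G_1$
over the algebraic closure, which have at most $72\Delta^2$ common zeros. On $x^*$
we have $F_1/G_1=\epsilon_xf_x$ with $\epsilon_x=\pm1$. By \eqref{eq:sign},
$\epsilon_x=-\epsilon_z$ for all partners $x,z$ such that $x\times z$ is not a
common zero. This gives at least $\binom n2-n\Delta-72\Delta^2>n^2/4$ pairs in $K'$
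with opposite signs, which is impossible.
\end{proof}

\begin{Le}\label{le:bounded}
For every $\Delta$ there is a number $n_0$, independent of $q$, with the following
property. If at least $n_0$ points $x\in K$ satisfy $\delta(x)\le\Delta$, then all
these points lie on a conic.
\end{Le}
\begin{proof}
Apply Lemma~\ref{le:envelope}. In this proof, bounded means bounded in terms of
$\Delta$. The curve $C$ has a bounded number of singular points, and each lies on
at most $\Delta+2$ lines $x^*$, $x\in K'$. So all but boundedly many of these lines
meet a given component $C_1$ of $C$ only in smooth points, and with even
multiplicities. In particular $C_1$ is not a line.

We use the following facts \cite[Chapter 7]{HKT}. The generic order of contact
$\varepsilon$ of $C_1$ with its tangents is $2$ or a power of the characteristic.
The smooth points with a different order of contact lie in the ramification
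divisor, whose degree is bounded in terms of $\deg C_1$. If $\varepsilon=2$, then
the Gauss map is birational, as $q$ is odd, so the number of bitangents is bounded
as well.

For $n_0$ large, it follows that $\varepsilon=2$, and that some line $x^*$ meets
$C_1$ in a single point with multiplicity two. So $C_1$ is a conic, and it touches
all but boundedly many of our lines. Two conics have at most four common tangents,
so $C=C_1$. By Lemma~\ref{le:envelope}~(b), all points of $K'$ lie on the dual
conic.
\end{proof}

For the next lemma we need two bounds on the number of smooth rational points of an
absolutely irreducible plane curve of degree $\kappa\ge3$ over $\F_q$. The
Hasse--Weil bound gives at most $q+1+\kappa^2\sqrt q$ such points. If $q$ is prime
and $\kappa<q/2$, the St\"ohr--Voloch bound for the linear system of conics gives at
most $\frac25\kappa(q+5\kappa)$, see \cite{SV,Voloch}.

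\begin{Le}\label{le:dense}
For every $\gamma$ with $0<\gamma\le\frac1{10}$ there is a $c>0$ with the following
property. Suppose that $|K|\ge q/2$ and $\sum_{x\in K}\delta(x)\le\tau q$, where
$\tau$ is a positive integer. If $\tau\le c\sqrt q$, or if $q$ is prime and
$\tau\le cq$, then some conic contains at least $(1-\gamma)q$ points of $K$.
\end{Le}
\begin{proof}
We have $|t|\le2\tau$, and at most $q/4$ points satisfy $\delta(x)>4\tau$. Delete
the at most $100\tau$ points with $\delta(x)>q/100$. This changes each remaining
$\delta(x)$ by at most $100\tau$. For $c$ small, Lemma~\ref{le:envelope} applies to
the new set $K$ with $\Delta=104\tau$, $n\ge q/2$ and $K''=K$. Here
$|K|=q+O(\Delta)$. By part (a) of that lemma, $\delta(x)\le17\Delta$ for all
$x\in K$. Hence
\begin{equation}\label{eq:squares}
\sum_{\ell\ \mathrm{long}}k(\ell)^2\le3\sum_{x\in K}\delta(x)=O(\Delta q).
\end{equation}

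Let $\kappa=\deg C\le34\Delta$. We estimate
$\kappa|K|=\sum_{x\in K}\sum_\xi I_\xi(C,x^*)$. For a branch $\beta$ of $C$, let
$j(\beta)$ be its intersection multiplicity with that one of $F,G$ which does not
contain it. By B\'ezout's theorem, $\sum_\beta j(\beta)\le18\kappa\Delta$. Suppose
that the centre $\xi$ of $\beta$ lies on $x^*$. Then
\begin{equation}\label{eq:branch}
I_\xi(\beta,x^*)\le j(\beta)+|I_\xi(F,x^*)-I_\xi(G,x^*)|.
\end{equation}
Indeed, if $\beta$ is a branch of $F$, then $I_\xi(\beta,x^*)\le I_\xi(F,x^*)$, and
by \eqref{eq:min} one of $I_\xi(\beta,x^*)$ and $I_\xi(G,x^*)$ is at most
$j(\beta)$. The case of $G$ is symmetric. The last term in \eqref{eq:branch} is
$2|k(\xi)-2|$ if $\xi$ is rational, and $0$ otherwise.

Let $\xi$ be a singular point of $C$ of multiplicity $\mu$, lying on $k\ge1$ lines
$x^*$. Each branch has only one tangent. So by \eqref{eq:branch}, $\xi$ contributes
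at most $3k\mu+\sum j(\beta)$, the sum being over the branches at $\xi$. As $C$ is
reduced, $\sum\mu^2\le2\kappa^2$ over the singular points. By \eqref{eq:squares} and
the Cauchy--Schwarz inequality, $\sum k\mu=O(\kappa\sqrt{\Delta q})$.

If a smooth point $\xi$ of $C$ lies on a line $x^*$, then $x^*$ is the tangent at
$\xi$, so $x$ is unique. By \eqref{eq:branch}, $\xi$ contributes at most
$j(\beta)+2$ if it is rational, and at most $j(\beta)$ otherwise. Let $N$ be the
number of smooth rational points of $C$ at which some $x^*$ is tangent. Then
\[
\kappa|K|\le2N+O(\kappa\sqrt{\Delta q}).
\]
So for $c$ small, some component $C_1$, of degree $\kappa_1$, contains at least
$\frac12(1-\gamma)\kappa_1q\ge0.45\kappa_1q$ of these points. It is not a line, and
it is defined over $\F_q$, since it contains a smooth rational point of $C$. For $c$
small, the two bounds above exclude $\kappa_1\ge3$. Hence $C_1$ is a conic touching
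at least $(1-\gamma)q$ lines $x^*$.
\end{proof}

\section{Partial ovoids of $\w(3,q)$}\label{sec:partial}

Let $S$ be a set of at least $\eta q^2$ points of $\pg(3,q)$, with $\eta>0$ fixed.
For a random plane $\pi$, the variance of $|S\cap\pi|$ is at most its mean. By
Chebyshev's inequality,
\begin{equation}\label{eq:chebyshev}
\mbox{all but $O(q^2)$ planes contain at least $\tfrac23\eta q$ points of $S$.}
\end{equation}
The following lemma is used for both theorems. Its last step is the classical
gluing of conics to a quadric.

\begin{Le}\label{le:glue}
For every $\eta>0$ there is a $\gamma>0$ such that, for $q$ large, no set $S$ with
$\eta q^2\le|S|\le2q^2$ has the following property: for all but $\gamma q^3$ points
$y$, the plane $y^\perp$ contains a conic through $y$ that contains all but at most
$\gamma q$ points of $S\cap y^\perp$.
\end{Le}
\begin{proof}
Assume that $S$ has this property, with $\gamma$ small in terms of $\eta$. The
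positive constants $c_i$ below depend only on $\eta$. Call a plane \emph{good} if it
has such a conic and this conic contains at least $\eta q/2$ points of $S$. By
\eqref{eq:chebyshev}, all but $2\gamma q^3$ planes are good. Counting in the good
planes, we find at least $c_1q^4$ \emph{secants}, that is, lines with at least two
points of $S$.

By convexity, there are at least $c_2q^9$ quadruples consisting of a point $v$ and
three secants on $v$. In only $O(q^8)$ of them $v\in S$ or the secants are coplanar.
Each other quadruple is determined by the three planes spanned by two of its
secants. Discard it if one of these planes is not good, or if one of its secants
contains a point of $S$ outside the conic of one of the two planes on that secant.
This removes $O(\gamma q^9)$ quadruples, so at least $c_2q^9/2$ remain.

Hence there are planes $\pi_1,\pi_2$ whose conics $\C_1,\C_2$ share two points, and
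$c_3q^3$ further good planes whose conics each contain four distinct points, two of
$\C_1$ and two of $\C_2$. Each of these conics has at least $\eta q/2-4$ points of
$S$ outside $\pi_1\cup\pi_2$. So some point $z\notin\pi_1\cup\pi_2$ lies on at least
$c_4q^2$ of them.

Containing $\C_1$, $\C_2$ and $z$ imposes at most nine conditions on a quadric, so
some quadric $\mathcal Q$ does so. It has five points on each of the $c_4q^2$ conics
through $z$, so it contains them, and hence it contains the poles of their planes.
These poles lie in $z^\perp$, and there are more than $2q+1$ of them. Therefore
$\mathcal Q$ contains the plane $z^\perp$ and is a union of at most two planes. But
$\mathcal Q$ contains conics in more than two planes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:partial}]
By Tallini's bound we may assume that $q$ is large. Let $S$ be a partial ovoid of
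$\w(3,q)$ with $|S|=q^2+1-\sigma\ge\frac34q^2$, and put $k(\ell)=|\ell\cap S|$.
Summing over the $q^2(q^2+1)$ hyperbolic lines, we have $\sum k(\ell)=|S|q^2$ and
$\sum k(\ell)(k(\ell)-1)=|S|(|S|-1)$. At most one of $\ell$ and $\ell^\perp$ meets
$S$. So, summing over the hyperbolic lines that meet $S$,
\[
\sum(k(\ell)-2)^2\le|S|(|S|-1)-3|S|q^2+2q^2(q^2+1)=\sigma(2q^2-|S|).
\]
It follows that $\sum k(\ell)|k(\ell)-2|\le6\sigma q^2$.

Take $\gamma\le\frac1{10}$ as in Lemma~\ref{le:glue} for $\eta=\frac34$. For a point
$y\notin S$ put $K=S\cap y^\perp$. Then $|K|\le q+1$, and
$\sum_{x\in K}\delta(x)=\sum_{\ell\subset y^\perp}k(\ell)|k(\ell)-2|$. The isotropic
lines contribute $|K|$ to this sum, and each hyperbolic line lies in $q+1$ planes.
By Markov's inequality and \eqref{eq:chebyshev}, all but $\gamma q^3$ points $y$
satisfy
\[
y\notin S,\qquad |K|\ge q/2,\qquad\sum_{x\in K}\delta(x)\le q+1+24\sigma/\gamma.
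\]
Assume that $\sigma\le c'q^{3/2}$, or that $q$ is prime and $\sigma\le c'q^2$, for a
sufficiently small constant $c'>0$. By Lemma~\ref{le:dense}, for each such $y$ a
conic contains at least $(1-\gamma/2)q$ points of $K$. These points lie on distinct
lines through $y$. A point outside a conic lies on at most $(q+3)/2$ lines meeting
the conic, so the conic contains $y$. This contradicts Lemma~\ref{le:glue}.
\end{proof}

\section{Blocking sets of $\w(3,q)$}\label{sec:blocking}

\subsection{Preliminaries}

Versions of the first lemma for smaller $r$ appear in \cite{ESSS,KM}. The third
moment argument in its proof goes back to Glynn \cite{Glynn}.

\begin{Le}\label{le:excess}
Let $\B$ be a blocking set of $\w(3,q)$ with $q^2+1+r$ points, $r<q$. Then there is a
function $e$ from the points to the non-negative integers, of total weight $r$, such
that $|\B\cap m|=1+e(m)$ for every isotropic line $m$.
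\end{Le}
\begin{proof}
Dualize to a cover of $\q(4,q)$, and let $1+E(x)$ be the number of its lines on the
point $x$ of the quadric. We must write $E$ as a sum of $r$ lines. The total weight
of $E$ is $r(q+1)$. Counting incidences gives $E(H)\equiv r\pmod q$ for every
hyperplane $H$ of $\pg(4,q)$, and $E(x^\perp)=r+qE(x)$ for the tangent hyperplane at
$x$. Subtracting a line preserves these three properties, with $r-1$ in place of
$r$. So it suffices to deduce from them that, for $0<r<q$, the support of $E$
contains a line of the quadric.

Let $x$ have the smallest positive weight. Since $r<q$, all hyperplanes have weight
at least $r$. For a plane $\pi\subset x^\perp$ we obtain
\[
qE(\pi)=\sum_{H\supset\pi}(E(H)-r)\ge qE(x)>0.
\]
The set $x^\perp\setminus\{x\}$ has weight $r+(q-1)E(x)$, so it contains fewer than
$2q$ points of the support.

Choose at random a plane of $x^\perp$ not on $x$. Let $Z_i$ be the indicator of the
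event that it meets the $i$th line of the quadric on $x$ in a point of the support,
and let $\alpha_i$ be the probability of this event. Any three of the $Z_i$ are
independent, $\sum Z_i\ge1$, and $\alpha:=\sum\alpha_i<2$. Assume that all
$\alpha_i<1$, and put $Y=1-\sum\frac{Z_i-\alpha_i}{2(1-\alpha_i)}$. Then the
non-negative variable $(\sum Z_i-1)Y^2$ has expectation
\[
-1+\sum_i\frac{\alpha_i(\alpha-2\alpha_i)}{4(1-\alpha_i)}\le-1+\frac\alpha2<0.
\]
This contradiction shows that some $\alpha_i$ equals $1$, as required.
\end{proof}

Assume from now on that Theorem~\ref{th:cover} fails for infinitely many odd $q$.
For each of them, let $\B$ be a blocking set of minimum size that is not one of the
sets of Proposition~\ref{pro:example}. Then $|\B|=q^2+1+r$ with $r\le q-2$.
Asymptotic notation refers to this sequence of values of $q$, and $q$ is always
taken large enough.

Let $e$ be as in Lemma~\ref{le:excess}. A point $P$ with $e(P)>0$ is called
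\emph{negative}. It is not in $\B$, as it could otherwise be omitted. Let $s$ be the
number of negative points, and $e_0$ the largest value of $e$. An isotropic line is
\emph{special} if it contains a negative point, or equivalently, at least two points
of $\B$.

Weights now refer to $w=1_\B-e$. Every isotropic line has weight one. So the total
weight is $q^2+1$, and $w(x^\perp)=q+1-qw(x)$ for all points $x$. Summing this over
the points of any line $\ell$ gives
\begin{equation}\label{eq:polar}
w(\ell)+w(\ell^\perp)=2.
\end{equation}
For a negative point $P$ we have
\begin{equation}\label{eq:plane}
|\B\cap P^\perp|=(e(P)+1)(q+1)+e(P^\perp\setminus\{P\}).
\end{equation}

The \emph{degree} of $x\in\B$ is $d(x)=e(x^\perp)$; note that
$|\B\cap x^\perp|=d(x)+1$. We call $x$ \emph{pure} if $x^\perp$ contains exactly one
negative point. We say that $x$ \emph{belongs to} an isotropic line $m$ on $x$ if
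$x^\perp\setminus m$ contains no negative point. In that case $w$ vanishes on
$x^\perp\setminus m$. Finally, put
\[
\Phi_x=\prod_{u\in x^\perp}\omega(u,\cdot)^{w(u)}\qquad(x\in\B).
\]

\begin{Le}\label{le:space}
\begin{compactenum}[\rm (a)]
\item Let $x_1,x_2,x_3\in\B$. Suppose that no point of non-zero weight is
perpendicular to two of them, and that no line $x_ix_j$ contains a negative point.
Then
\[
\Phi_{x_1}(x_2)\Phi_{x_2}(x_3)\Phi_{x_3}(x_1)
=\Phi_{x_1}(x_3)\Phi_{x_2}(x_1)\Phi_{x_3}(x_2)\notin\{0,\infty\}.
\]
\item Let $x,x'$ be two points of $\B$ belonging to $m$. Then
$\Phi_z(x)/\Phi_z(x')$ has the same finite non-zero value for all
$z\in\B\setminus m$ such that the point $z^\perp\cap m$ has weight zero and the lines
$zx$, $zx'$ contain no negative point.
\end{compactenum}
\end{Le}
\begin{proof}
Let $w(y)=0$ and $x\in\B\cap y^\perp$. The polarity maps the lines $\ell$ on $x$ in
$y^\perp$ to the lines on $y$ in $x^\perp$. For $u\in\ell^\perp\setminus\{y\}$, the
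form $\omega(u,\cdot)$ defines $\ell$ in $y^\perp$. By \eqref{eq:polar}, the
restriction of $\Phi_x$ to $y^\perp$ is therefore the function $T_x$ of
Section~\ref{sec:planes}, and $t=1$.

In (a), the lines $x_ix_j$ are plain by \eqref{eq:polar}. So the points form a
triangle, and the pole of its plane has weight zero. Apply Lemma~\ref{le:tangents}.

In (b), put $y=z^\perp\cap m$, so that $\erz{m,z}=y^\perp$. If $\ell\ne m$ is a line
of this plane on $x$ or $x'$, then $\ell^\perp$ meets $m$ only in $y$, so
$w(\ell)=2$. Hence $zx$ and $zx'$ are plain, and $T_x^\circ=T_{x'}^\circ=1$.
Lemma~\ref{le:tangents} gives $\Phi_z(x)/\Phi_z(x')=\prod_aa^{-w(x+ax')}$.
\end{proof}

\begin{Le}\label{le:light}
For every fixed $D$, only $o(q^2)$ points of $\B$ have degree at most $D$.
\end{Le}
\begin{proof}
Let $S$ be the set of these points, and assume that $|S|\ge\eta q^2$ for a fixed
$\eta>0$ and infinitely many $q$. Take $\gamma$ from Lemma~\ref{le:glue}. The average
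of $e(y^\perp)$ is less than $1$. So, using \eqref{eq:chebyshev}, all but
$\gamma q^3$ points $y$ satisfy $w(y)=0$, $e(y^\perp)\le4/\gamma$ and
$|S\cap y^\perp|\ge\eta q/2$.

For such a point put $K=(\B\cap y^\perp)\cup\{y\}$. Then $\delta(y)=e(y^\perp)$. For
$x\in S\cap y^\perp$, equation \eqref{eq:polar} gives
\[
\delta(x)\le1+e(y^\perp)+\sum_{u\in x^\perp}|w(u)|\le2D+2+4/\gamma.
\]
By Lemma~\ref{le:bounded}, $y$ and all points of $S\cap y^\perp$ lie on a conic. This
contradicts Lemma~\ref{le:glue}.
\end{proof}

\begin{Le}\label{le:pure}
We have $1\le s=o(q)$. All but $o(q^2)$ points of $\B$ are pure, and there are only
$o(q^2)$ perpendicular pairs $(x,P)$ with $P$ negative and $x\in\B$ not pure.
\end{Le}
\begin{proof}
Lemma~\ref{le:light} shows that $s\ge1$. Let $\nu(x)$ be the number of negative
points in $x^\perp$. By \eqref{eq:plane},
\begin{equation}\label{eq:nu}
\sum_{x\in\B}\nu(x)\le(r+s)(q+1)+rs\le4q^2.
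\end{equation}
Fix $D$. At most $q/D$ points have $e(P)>D$, and their values of $e$ sum to at most
$r-s+q/D$. By \eqref{eq:plane}, at most $q^2-sq+4q^2/D$ points of $\B$ are
perpendicular to one of them. By \eqref{eq:nu}, at most $4q^2/D$ points have
$\nu(x)>D$. So at least $sq-8q^2/D$ points have degree at most $D^2$. As $D$ is
arbitrary, Lemma~\ref{le:light} gives $s=o(q)$.

Now \eqref{eq:nu} shows that $\sum\nu(x)\le|\B|+o(q^2)$, and by Lemma~\ref{le:light}
only $o(q^2)$ points have $\nu(x)=0$. The remaining assertions follow.
\end{proof}

Passing to a subsequence, we may assume that $e_0=o(q)$, or that
$e_0\ge\varepsilon q$ for a fixed $\varepsilon>0$. In both cases we will show that
the negative points lie on a line.

\subsection{The case $e_0=o(q)$}

Call a point $y$ \emph{typical} if $w(y)=0$, the plane $y^\perp$ contains no negative
point, and at least $0.9q$ points of $\B\cap y^\perp$ are pure. For $w(y)=0$ and
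$e(y^\perp)=0$ we have $|\B\cap y^\perp|=q+1$. So by Lemma~\ref{le:pure}, all but
$o(q^3)$ points are typical.

\begin{Le}\label{le:concurrent}
Let $y$ be typical and $K=\B\cap y^\perp$. Then the long lines of $K$ that contain a
point $x\in K$ with $d(x)\le q/200$ are concurrent.
\end{Le}
\begin{proof}
By \eqref{eq:polar}, $\delta(x)\le2d(x)+1$ for all $x\in K$. Let $x$ be pure, with
negative point $P\in x^\perp$. Every line on $y$ in $x^\perp$ meets $xP$ in exactly
one point. So $\delta(x)=2e(P)+1$, and $x$ lies on exactly one long line, namely
$v_x=P^\perp\cap y^\perp$. This line has $e(P)+2=o(q)$ points of $K$.

Let $\Delta=o(q)$ be a median value of $\delta$ on the pure points of $K$.
Lemma~\ref{le:envelope} applies with $n\ge q/3$, and $K''$ contains all points of
degree at most $q/200$, in particular all pure points. The set $X$ of pure points
with $\delta(x)\ge\Delta$ also has at least $q/3$ elements. The number $s'$ of
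distinct lines $v_x$, $x\in X$, is at most $\min\{s,3q/\Delta\}$.

Let $G_1$ be an absolutely irreducible factor of $G$, of degree
$\kappa\le16\Delta$. If $x\in X$ and $\xi\ne v_x$ is a point of $x^*$, then
$I_\xi(G_1,x^*)\le I_\xi(G,x^*)\le I_\xi(F,x^*)$. So
$I_\xi(G_1,x^*)\le I_\xi(G_1,F)$ by \eqref{eq:min}. Such a point $\xi$ lies on at most
two lines $x^*$. By B\'ezout's theorem, these multiplicities sum to at most
$36\kappa\Delta$. Hence all but $108\Delta=o(q)$ points $x\in X$ satisfy
$I_{v_x}(G_1,x^*)\ge2\kappa/3$.

Let $\mu(v)$ be the multiplicity of $G_1$ at $v$. Since
$\sum\mu(v)(\mu(v)-1)\le\kappa^2$, the number of $x\in X$ for which $x^*$ is tangent
to $G_1$ at $v_x$ is at most
\[
\sum_{v\in\{v_x:\,x\in X\}}\mu(v)\le s'+\kappa\sqrt{s'}=o(q).
\]
So $\mu(v_x)\ge2\kappa/3$ for all but $o(q)$ points $x\in X$. Given any two factors
of $G$, we can therefore find two distinct points $v_x$, $v_{x'}$ at which both
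factors have this property. By B\'ezout's theorem, both factors are the line joining
$v_x$ and $v_{x'}$. So $G$ is a power of a linear form. By
Lemma~\ref{le:envelope}~(a), $G$ vanishes at every long line on a point of $K''$,
and the lemma follows.
\end{proof}

\begin{Le}\label{le:smallcase}
If $e_0=o(q)$, then the negative points lie on a line.
\end{Le}
\begin{proof}
Say that $y$ \emph{suits} a negative point $P$ if $y^\perp\cap P^\perp$ is a line
with at least three points of $\B$, one of which has degree at most $q/200$. If a
typical point $y$ suits $P_1$, $P_2$ and $P_3$, then $y,P_1,P_2,P_3$ are coplanar by
Lemma~\ref{le:concurrent}. So three negative points lie on a line as soon as $0.3q^3$
points suit all of them.

Call a negative point $P$ \emph{regular} if at least $99\%$ of the points of
$\B\cap P^\perp$ are pure. By Lemma~\ref{le:pure} and \eqref{eq:plane}, the values of
$e$ on the other negative points sum to $o(q)$. A pure point in $P^\perp$ lies on at
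least $q-s$ hyperbolic lines of $P^\perp$ without negative points. By
\eqref{eq:polar}, each of them has exactly $e(P)+2$ points of $\B$. Each such line
equals $y^\perp\cap P^\perp$ for $q$ points $y$. Hence a regular point $P$ is suited
by at least
\[
\Bigl(0.99\cdot\frac{e(P)+1}{e(P)+2}-o(1)\Bigr)q^3
\]
points. This is at least $0.65q^3$, and at least $0.98q^3$ if $e(P)\ge200$.

By Lemmas~\ref{le:light} and~\ref{le:pure}, all but $o(q^2)$ points of $\B$ are
perpendicular to a regular point with $e(P)\ge200$. As $e_0=o(q)$, there are two such
regular points $P_1,P_2$. It follows that all regular points lie on $\ell=P_1P_2$.

Assume that $P$ is a negative point outside $\ell$. Only one point of $P^\perp$ lies
on $\ell^\perp$, and all other points of $\B\cap P^\perp$ have degree at most
$e_0+o(q)=o(q)$. Consider the $q^2$ hyperbolic lines $h$ on $P$. By
\eqref{eq:polar}, $|\B\cap h|+|\B\cap h^\perp|\ge3$. If $h$ contains a pure point,
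then $|\B\cap h^\perp|\le1$, so $|\B\cap h|\ge2$. Hence at most $|\B|/2+o(q^2)$ of
the lines $h$ meet $\B$. For the others $|\B\cap h^\perp|\ge3$, so all points of
$h\setminus\{P\}$ suit $P$. These are at least $0.49q^3$ points. So $P,P_1,P_2$ lie
on a line, a contradiction.
\end{proof}

\subsection{The case $e_0\ge\varepsilon q$}

Fix a point $P_0$ with $e(P_0)=e_0$. Call a negative point $P$ \emph{big} if
$e(P)>e_0/100$, and \emph{small} otherwise.

\begin{Le}\label{le:big}
Let $P$ be big.
\begin{compactenum}[\rm (a)]
\item For $z\in\B\setminus P^\perp$, the line $Pz$ contains more than $e(P)$ points
of $\B$.
\item Every point $x\in\B\cap P^\perp$ belongs to $xP$.
\item Any two big points are perpendicular.
\end{compactenum}
\end{Le}
\begin{proof}
Let $h$ be a hyperbolic line on $P$. By \eqref{eq:polar},
$|\B\cap h|+|\B\cap h^\perp|\ge e(P)+2>2s$. If both terms were positive, then both
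would be at most $s$, since a point of $\B$ lies on at most $s$ special lines. So one
term is zero. This gives (a). It also shows that no point of $\B\cap P^\perp$ is
perpendicular to a point of $\B\setminus P^\perp$, which gives (b).

Let $P'\notin P^\perp$ be big. By (b), none of the more than $e(P')q$ points of
$\B\cap P'^\perp$ is in $P^\perp$. They lie on distinct lines through $P$. Now (a)
gives $|\B|\ge e(P)e(P')q$, which is too large.
\end{proof}

\begin{Le}\label{le:fewlines}
Let $z,z'\in\B\setminus P_0^\perp$ have degree at most $e_0/10$. Then $z$ lies on one
of the at most $d(z')+1$ lines $P_0u$, with $u\in\B\cap z'^\perp$.
\end{Le}
\begin{proof}
All but at most $3s$ isotropic lines $m$ on $P_0$ have the following properties. All
negative points of $\erz{m,z}$ lie on $P_0z$, all negative points of $\erz{m,z'}$ lie
on $P_0z'$, and $m$ meets no special line on $z$. Fix such a line. By
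Lemma~\ref{le:big}~(b), the $e_0+1$ points of $\B\cap m$ belong to $m$, and the
points $z^\perp\cap m$ and $z'^\perp\cap m$ have weight zero.

By Lemma~\ref{le:space}~(b), $\Phi_z/\Phi_{z'}$ takes the same value at all points of
$\B\cap m$. On $m$, this function is a quotient of two forms of degree
$d(z)+d(z')+1\le e_0$, so it is constant. The numerator has the factor
$\omega(z,\cdot)$, which vanishes at $y=z^\perp\cap m$. Hence the denominator
vanishes at $y$. So $y$ is perpendicular to a negative point of $z^\perp$ or to a
point $u\in\B\cap z'^\perp$. In the first case $y$ would lie on a special line on
$z$, so the second case holds.

As $q+1-3s>d(z')+1$, the same point $u$ occurs for two lines $m$. Then $u$ is
perpendicular to two points of $(P_0z)^\perp$, so $u\in P_0z$.
\end{proof}

\begin{Le}\label{le:bigcase}
If $e_0\ge\varepsilon q$, then the negative points lie on a line.
\end{Le}
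\begin{proof}
Let $r'$ be the sum of the values of $e$ on the small points. Let $\Lambda$ be the set
of points of $\B$ perpendicular to no big point. The points of $\Lambda$ have degree
at most $r'$.

By Lemma~\ref{le:pure} and \eqref{eq:plane}, $\Lambda$ contains at least
$r'q-o(q^2)$ pure points. These have degree at most $e_0/100$, so by
Lemma~\ref{le:fewlines} there are at most $(e_0/100+1)q$ of them. Hence
$r'\le e_0/50$, and $r'=o(q)$ if there are none. If $\Lambda$ is not empty, the
smallest degree $d_0$ of its points is therefore at most $e_0/100$, and
Lemma~\ref{le:fewlines} gives
\begin{equation}\label{eq:Lambda}
|\Lambda|\le(d_0+1)q\le(e_0/100+1)q.
\end{equation}

Assume that a small point $P'$ is not perpendicular to a big point $P$. At least
$q-s$ isotropic lines on $P'$ contain no other negative point. They carry at least
$2(q-s)$ points $z$ of $\B$, all in $\Lambda$ by Lemma~\ref{le:big}~(b). The lines
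$Pz$ are distinct, and each contains more than $e_0/100$ points of $\B$. As
$z\in\Lambda$, the line $Pz$ meets the polar plane of each big point only once, so at
most $s$ of these points are outside $\Lambda$. Thus
$|\Lambda|\ge2(q-s)(e_0/100-s)$, contradicting \eqref{eq:Lambda}.

So every negative point is perpendicular to every big point. If there are two big
points, then all negative points lie on the isotropic line joining them. Otherwise
$\Lambda=\B\setminus P_0^\perp$, and $|\Lambda|=q(q-1-e_0)$ by \eqref{eq:plane}. Now
\eqref{eq:Lambda} gives $d_0\ge q-2-e_0\ge r'$. So every point of $\Lambda$ is
perpendicular to all small points. If $r'>0$, then $|\Lambda|\ge2q$, so $\Lambda$ is
not contained in a line and there is only one small point. Hence $s\le2$.
\end{proof}

\subsection{The case that the negative points lie on a line}

\begin{Le}\label{le:hyperbolic}
If $s\ge2$, then the negative points do not lie on a hyperbolic line.
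\end{Le}
\begin{proof}
Assume that they lie on the hyperbolic line $\ell$. By \eqref{eq:polar},
$|\B\cap\ell|+|\B\cap\ell^\perp|=r+2$. Every point of $\B$ outside
$\ell\cup\ell^\perp$ lies on a unique line $Pb$ with $P\in\ell$ and $b\in\ell^\perp$,
and it belongs to this line.

{\bf Case 1:} $\ell$ contains a point $x\in\B$.\\
Then $d(x)=0$, so $\Phi_x=\omega(x,\cdot)$ and $\B\cap\ell^\perp=\emptyset$. Take two
negative points $P,P'$ and two points $b,b'\in\ell^\perp$, with
$\omega(P,P')=\omega(b,b')=1$. Write the points of $\B$ on $Pb$ as $z=P+\alpha b$,
$\alpha\in A$, and those on $P'b'$ as $z'=P'+\beta b'$, $\beta\in A'$. Here $A$ and
$A'$ are non-empty subsets of $\F_q^*$. Put
\[
f(Y)=\prod_{\alpha\in A}(1+\alpha Y),\qquad g(Y)=\prod_{\beta\in A'}(1+\beta Y).
\]
Then $\Phi_z(z')=f(\beta)$ and $\Phi_{z'}(z)=-g(\alpha)$. Moreover
$\Phi_z(x)=\omega(P,x)=-\Phi_x(z)$, and likewise for $z'$. The line $zz'$ is skew to
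$\ell$, so Lemma~\ref{le:space}~(a) applies to $x,z,z'$. It shows that
$f(\beta)=-g(\alpha)\ne0$ for all $\alpha\in A$ and $\beta\in A'$.

So $f$ takes a constant value $\sigma\ne0$ on $A'$, and $g$ takes the value $-\sigma$
on $A$. Comparing degrees gives $|A|=|A'|=:n$. Hence
$f(Y)-\sigma=\prod\alpha\cdot\prod(Y-\beta)$, and $Y=0$ gives
$1-\sigma=(-1)^n\prod\alpha\prod\beta$. In the same way,
$1+\sigma=(-1)^n\prod\alpha\prod\beta$. So $2\sigma=0$, a contradiction.

{\bf Case 2:} $\B\cap\ell=\emptyset$ and $r=q-2$.\\
Replace the $q$ points of $\B\cap\ell^\perp$ by the $q+1-s$ points of $\ell$ that are
not negative. An isotropic line meeting $\ell^\perp$ contains one of the new points or
is special. So we obtain a smaller blocking set, a contradiction.

{\bf Case 3:} $\B\cap\ell=\emptyset$ and $r\le q-3$.\\
Take two points $b,b'\in\ell^\perp\setminus\B$. Two lines joining $b$ to points of
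$\ell$ that are not negative give two points $z_1,z_2\in\B\cap b^\perp$ of degree
zero. Let $P$ be a negative point not on $z_1z_2$, and put $m=Pb'$. The line $m$
contains two points $x,x'\in\B$. They belong to $m$, and the lines joining them to
$z_1$ and $z_2$ are skew to $\ell$. By Lemma~\ref{le:space}~(b),
$\omega(z_1,\cdot)/\omega(z_2,\cdot)$ takes the same value at $x$ and $x'$. Hence
some point $y\in m$ is perpendicular to $z_1$ and $z_2$. Then $y^\perp$ contains
$\erz{z_1,z_2,P}=b^\perp$, so $b=y\in m$, a contradiction.
\end{proof}

\begin{Le}\label{le:isotropic}
If the negative points lie on an isotropic line $m_0$, then $r=q-2$.
\end{Le}
\begin{proof}
Assume that $r\le q-3$. Then $q-r\ge3$ points $P_i$ of $m_0$ are not in $\B$. The
numbers $n_i=e(P_i)+1$ have sum $q$. Choose coordinates such that
\[
\omega(X,Y)=X_1Y_3+X_2Y_4-X_3Y_1-X_4Y_2,\qquad P_i=(0,0,\theta_i,-1).
\]
The isotropic lines $m\ne m_0$ on $P_i$, which we call the lines of \emph{class} $i$,
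are spanned by $P_i$ and $(1,\theta_i,a,0)$, with $a\in\F_q$. Give the point
$(1,\theta_i,a,0)+uP_i$ the coordinate $u$. Each such line contains $n_i$ points of
$\B$, and they belong to it.

Let $m_1,m_2,m_3$ be lines of any three distinct classes, numbered $1,2,3$, with
parameters $a_1,a_2,a_3$. Let $A_i$ be the set of coordinates of $\B\cap m_i$. For
points $z_i\in m_i$ with coordinates $u_i$, we have
$\omega(P_i,z_j)=\theta_j-\theta_i$ and
\[
\omega(z_i,z_j)=(\theta_j-\theta_i)(u_i+u_j-\beta_{ij}),\qquad
\beta_{ij}=\beta_{ji}=\frac{a_i-a_j}{\theta_j-\theta_i}.
\]
Put $f_i(Y)=\prod_{u\in A_i}(Y-u)$ and $g_{ij}(Y)=(-1)^{n_i}f_i(\beta_{ij}-Y)$. If
$u_i\in A_i$, then $\Phi_{z_i}(z_j)=(\theta_j-\theta_i)g_{ij}(u_j)$. The lines $m_i$
are pairwise skew, and the lines $z_iz_j$ are skew to $m_0$. So
Lemma~\ref{le:space}~(a) gives, for all $u_i\in A_i$,
\begin{equation}\label{eq:triple}
g_{12}(u_2)\,g_{23}(u_3)\,g_{31}(u_1)=-g_{21}(u_1)\,g_{32}(u_2)\,g_{13}(u_3)\ne0.
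\end{equation}
In particular $g_{21}$ and $g_{31}$ are proportional on $A_1$. It follows that, up to
a scalar, the restriction of $g_{21}$ to $A_1$ is the same for all lines $m_2$ outside
class $1$.

Assume that $n_2<n_1$, and fix $m_1$. Then the monic polynomial $g_{21}$, of degree
$n_2$, is the same for all $q$ lines $m_2$ of class $2$. A root of it gives a point
$y\in m_1$ perpendicular to a point of $\B$ on each of these lines. So the line
$(yP_2)^\perp$ consists of $P_1$ and $q$ points of $\B$. As $w(yP_2)\ge-e(P_2)$,
equation \eqref{eq:polar} gives $n_1+n_2\ge q$, which is impossible. Hence all $n_i$
have the same value $n$. It divides $q$, so $n$ is odd and $n<q$.

Let $\Pi(m_1)$ be the $2$-dimensional space spanned by $f_1$ and $g_{21}$. It consists
of the polynomials of degree at most $n$ that are proportional to $g_{21}$ on $A_1$,
so it does not depend on $m_2$. The substitution $Y\mapsto\beta_{12}-Y$ maps $f_1$ to
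$-g_{12}$ and $g_{21}$ to $-f_2$, and hence $\Pi(m_1)$ to $\Pi(m_2)$. Going around
$m_1,m_2,m_3$, we see that $\Pi(m_1)$ is invariant under
\[
Y\mapsto\beta_{12}-\beta_{23}+\beta_{31}-Y.
\]
As $a_2$ varies, the constant here takes all values in $\F_q$. So $\Pi(m_1)$ is
invariant under all translations by elements of $\F_q$. The polynomial $g_{21}-f_1$
spans the subspace of its members of degree less than $n$. Its set of roots is
therefore invariant under these translations, and hence empty.

Thus $g_{ij}=f_j+\sigma_{ij}$ with constants $\sigma_{ij}$. The substitution
$Y\mapsto\beta_{ij}-Y$ shows that $\sigma_{ij}=\sigma_{ji}$. Now \eqref{eq:triple}
reads $\sigma_{12}\sigma_{23}\sigma_{31}=-\sigma_{12}\sigma_{23}\sigma_{31}\ne0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
By Lemmas~\ref{le:smallcase}, \ref{le:bigcase}, \ref{le:hyperbolic}
and~\ref{le:isotropic}, the negative points lie on an isotropic line $m$, and
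$r=q-2$. So $\B\cap m=m\setminus\{P,Q\}$ for two points $P,Q$, and
$e(P)+e(Q)=q-2$. Let $\lambda\ne m$ be a line with $Q\in\lambda\subset P^\perp$. By
\eqref{eq:polar}, $|\B\cap\lambda|+|\B\cap\lambda^\perp|=q$. An isotropic line joining
a point of $\lambda\setminus\{Q\}$ to a point of $\lambda^\perp\setminus\{P\}$ is skew
to $m$, so it is not special. Hence one of these two sets is contained in $\B$, and
the other is disjoint from $\B$. This accounts for all points of $\B$. Both kinds
occur, since the isotropic lines on $P$ and on $Q$ are blocked. So $\B$ is one of the
sets of Proposition~\ref{pro:example}, contrary to its choice.
\end{proof}

\section{Remarks}

Table~\ref{tab:bounds} compares the new bounds with the earlier ones.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Object in $\q(4,q)$, $q$ odd & Earlier bound & New bound\\
\hline
cover, $q\ge q_0$ & at least about $q^2+0.414q$ & at least $q^2+q-1$ (sharp)\\
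\hline
partial spread & at most $q^2-q+1$ & at most $q^2-cq^{3/2}$\\
\hline
partial spread, $q$ prime & at most $q^2-q+1$ & at most $(1-c)q^2$\\
\hline
\end{tabular}
\caption{Bounds on covers and partial spreads}\label{tab:bounds}
\end{center}
\end{table}

For odd $q\ge q_0$, Theorem~\ref{th:cover} determines the smallest members of the
second family of generator blocking sets of $\q^-(2n+1,q)$ in \cite{DHMS}, the cones
over a cover of $\q(4,q)$. They have $q^2+q-1$ generators. It also gives the first two
terms for the smallest blocking sets of symplectic polar spaces of any rank.

\begin{Co}
Let $q\ge q_0$ be odd, and let $b_n$ be the smallest size of a point set meeting all
generators of $\w(2n+1,q)$, $n\ge1$. Then
\[
q^{n+1}+q^n-3q^{n-1}\le b_n\le q^{n+1}+q^n-q^{n-1}.
\]
\end{Co}
\begin{proof}
We have $b_1=q^2+q-1$. Let $n\ge2$. A cone with its vertex removed shows that
$b_n\le qb_{n-1}$, which gives the upper bound. Let $\B$ be a smallest set, and let
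$\theta_k$ be the number of points of $\pg(k,q)$. For every point $y\notin\B$,
projection from $y$ shows that $|\B\cap y^\perp|\ge b_{n-1}$. Hence
$(\theta_{2n+1}-b_n)b_{n-1}\le b_n\theta_{2n}$, and
\[
b_n\ge qb_{n-1}-qb_{n-1}^2/\theta_{2n}\ge qb_{n-1}-(q+1).
\]
By induction $b_n\ge q^{n-1}b_1-(q+1)\theta_{n-2}\ge q^{n-1}(b_1-2)$.
\end{proof}

We have not computed $q_0$ or $c$, and Theorem~\ref{th:cover} remains open for small
odd $q$. The order of magnitude of the largest partial spreads is also still unknown,
since the constructions in \cite{CDPS} are much smaller than the bounds of
Theorem~\ref{th:partial}.

\end{document}
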